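\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\title{Opers and Dualities beyond Generic Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

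\begin{abstract}
We prove the quantum/classical duality for twisted $GL(N)$-opers of the four rational and trigonometric types, with arbitrary degrees, regular singularities and twists. The parameter $q$ may be a root of unity. Every such space of opers is the scheme-theoretic intersection of two smooth Lagrangian subvarieties of a Calogero-Moser space. Both Lagrangians are given by the same formula, which yields the bispectral duality for all values of the parameters and over any commutative ring. We also count the intersection points and extend both dualities to $q$-opers whose twist has a fractional slope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spin chains, many-body systems and opers}
A quantum spin chain and a classical system of particles pose problems that look unrelated. In the first, one diagonalizes commuting transfer matrices, and the Bethe Ansatz turns this into a system of algebraic equations. In the second, one looks for the momenta compatible with given positions and given integrals of motion, so one intersects two Lagrangian subvarieties of the phase space. The quantum/classical duality says that the two problems have the same solutions. It was developed for the Gaudin model in \cite{MTV3} and for the XXX and XXZ chains in \cite{GK,GZZ,BLZZ}. It also gives a presentation of the quantum K-theory of the cotangent bundle to the flag variety \cite{KPSZ}.

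Opers explain this coincidence. Nondegenerate solutions of the Bethe equations correspond to differential or difference connections with a constant twist $Z$ and a cyclic section $s$ \cite{KSZ,FKSZ}. Koroteev and Zeitlin \cite{KZ} arranged four kinds of opers in a diamond. Its corners pair the XXZ, XXX, trigonometric Gaudin and rational Gaudin models with trigonometric and rational Ruijsenaars-Schneider (tRS, rRS) and Calogero-Moser (tCM, rCM) systems. Their main theorems concern \emph{canonical} opers: $Z$ is regular semisimple, the components of $s$ are linear, and the only singularities are the distinct roots of the Wronskian. In each corner they identify these opers with a Lagrangian intersection. They then deduce bispectral dualities, which exchange the twist and the singularities.

\subsection{Earlier work beyond the canonical case}
Gaiotto and Koroteev \cite{GK} argued from gauge theory that both dualities hold for every linear quiver, that is, for all degrees and all types of regular singularities. For nondegenerate $q$-opers this was worked out in \cite{KZ2} by degenerating the canonical case.

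Special values of the parameters are best understood in the rational corner over $\C$. There Wilson \cite{W} identified the Calogero-Moser spaces with the adelic Grassmannian and decomposed their level sets into Schubert cells. Scheme-theoretic results are due to Mukhin, Tarasov and Varchenko \cite{MTV3} and to Bellamy \cite{Be}, and we regard that corner as essentially known. Bispectral dualities between the Gaudin, trigonometric Gaudin and XXX models were proved in \cite{MTV1,MTV2,TU,FRU}. More recently the correspondence has been extended to other root systems \cite{KSS} and, on generic loci, to the elliptic systems \cite{K}.

We do not know of a version for $q$-opers that allows colliding singularities, resonant or non-semisimple twists, and roots of unity. It does not follow from the generic statement by specialization. The Wronskian equations of two dual problems can have different numbers of solutions (Remark \ref{Rem:res}), and the space of opers can have positive dimension (Remark \ref{Rem:root}).

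\subsection{The whole zoo}
The regular singularities of an oper are recorded by monic polynomials $\Lambda=(\Lambda_1,\Lambda_2,\dots)$. We record the twist in the same way, by monic polynomials $\chi=(\chi_1,\chi_2,\dots)$, where $\chi_d$ is the characteristic polynomial of the twist on the components of $s$ of degree $d$. The connection is required to be block triangular rather than diagonal. Away from resonances this is the usual $Z$-twisted condition (Proposition \ref{Prop:nonres}), and every constant matrix $Z$ is covered (Remark \ref{Rem:const}). Let $\Op_\chi^\Lambda$ be the resulting space of opers, and let $n$ be the degree of the Wronskian.

Our main results, Theorems \ref{Th:QC} and \ref{Th:bisp}, are isomorphisms of schemes
\begin{equation}\label{eq:main}
\Op_\chi^\Lambda\;\cong\;\sL_\chi\cap\sL^\Lambda\;\cong\;{}^!\Op_\Lambda^\chi
\end{equation}
\emph{for all $\chi$, all $\Lambda$ and all $q$, in all four corners.} Here $\sL_\chi$ and $\sL^\Lambda$ are smooth Lagrangians in the phase space of $n$ particles, defined by explicit conditions on the two Lax matrices, and the sign $!$ refers to the dual corner. The isomorphisms hold over any commutative ring. They also hold in one family containing the four corners, so they commute with specialization of the parameters.

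We obtain three further results.
\begin{itemize}
\item Opers with an arbitrary polynomial connection, with no condition on the twist, are described by one matrix equation on the Calogero-Moser space (Theorem \ref{Th:all}).
\item The isolated points of $\Op_\chi^\Lambda$, counted with multiplicity, never outnumber the states of the spin chain. Equality holds under an explicit nonresonance condition, also at roots of unity (Theorem \ref{Th:count}).
\item Both dualities extend to $q$-opers of fractional slope $k/m$. The dual slope is $k'/m$, where $kk'\equiv1\pmod m$ (Theorem \ref{Th:slope}).
\end{itemize}

The proofs compress the coordinate and the connection to the cokernel of the Wronskian matrix. This construction is close to the Koszul data of Ben-Zvi and Nevins \cite{BN} and to the classification of ideals in the Weyl algebra and the quantum torus \cite{BW,BRT}. Its commutative prototype is the description of stable pairs on a plane curve by subschemes of that curve \cite{PT}.

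\subsection{Elliptic systems and mixed slopes}
We do not treat the elliptic part of the diamond. Nor can the Lagrangian statement be extended to every fixed nonconstant twist. Remark \ref{Rem:mixed} gives a twist with two different slopes whose opers form families of less than half the dimension.

\subsection{Structure of the Paper}
Section \ref{Sec:Opers} defines the opers of all four corners at once. In Section \ref{Sec:CM} we construct their Lax matrices and express the singularities and the twist through them. Section \ref{Sec:Dual} proves the two dualities and counts the solutions. Section \ref{Sec:Slope} deals with fractional slopes.

\section{Twisted Opers with Regular Singularities}\label{Sec:Opers}

\subsection{The four corners}
Let $B$ be a commutative ring, and fix $q\in B^\times$ and $\alpha,\beta,\gamma\in B$. Put $R=B[z]$, and let $\cA$ be the $B$-algebra with generators $z,y$ and the relation
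\begin{equation}\label{eq:A}
yz=qzy+\alpha z+\beta y+\gamma .
\end{equation}
Introduce the affine maps
\[
\sigma(z)=qz+\beta,\qquad \rho(y)=qy+\alpha .
\]
For $f\in R$ we have $yf=\sigma(f)y+\delta(f)$. Here $\sigma(f)(z)=f(\sigma z)$, and $\delta$ is the $\sigma$-derivation with $\delta(z)=\alpha z+\gamma$, which does not raise degrees. The monomials $z^iy^j$ form a basis of $\cA$, and
\begin{equation}\label{eq:top}
yz^l=z^l\rho^l(y)+\text{terms of lower degree in }z .
\end{equation}
Let $\cA_{<N}$ be the span of the monomials with $j<N$.

A \emph{connection} is a left $\cA$-module which is finitely generated and projective over $R$. In a basis it has the form $y=Z(z)\sigma+\delta$. The corners of the diamond in \cite{KZ} are the following cases, where $q,\epsilon\in\C^\times$.
\begin{center}
\smallskip
\begin{tabular}{l|c|c|c|c}
opers & $(q,\alpha,\beta,\gamma)$ & $yf$ & multiplicative & models\\ \hline
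$q$-opers & $(q,0,0,0)$ & $Zf(qz)$ & $z,\ y$ & XXZ/tRS\\
$\epsilon$-opers & $(1,0,\epsilon,0)$ & $Zf(z+\epsilon)$ & $y$ & XXX/tCM\\
trigonometric & $(1,\epsilon,0,0)$ & $\epsilon zf'+Zf$ & $z$ & tGaudin/rRS\\
rational & $(1,0,0,\epsilon)$ & $\epsilon f'+Zf$ & none & rGaudin/rCM
\end{tabular}
\smallskip
\end{center}
The fourth column lists the variables that range over $\C^\times$ in the many-body system. Exchanging $z$ and $y$ gives a relation of the form \eqref{eq:A} with the \emph{dual constants}
\begin{equation}\label{eq:dualconst}
(q,\alpha,\beta,\gamma)^!=(q^{-1},-q^{-1}\beta,-q^{-1}\alpha,-q^{-1}\gamma),
\qquad \sigma^!=\rho^{-1},\quad \rho^!=\sigma^{-1}.
\end{equation}
This preserves the first and last rows of the table and exchanges the other two.

All spaces below are functors on $B$-algebras, and we keep the letter $B$ for the test algebra. The sign $\doteq$ means equality up to a unit.

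\subsection{Opers and their singularities}
Let $N,n\geq1$.

\begin{Def}
An \emph{oper of rank $N$ and level $n$} is a connection $M$ of rank $N$ together with a section $s\in M$ such that the sections
\[
e_j=y^js,\qquad 0\le j<N,
\]
are linearly independent over $R$, and $M/\cA_{<N}s$ is a finitely generated projective $B$-module of rank $n$. The \emph{Wronskian} $W$ is the characteristic polynomial of $z$ on this quotient.
\end{Def}

If $M$ is free, the condition says that $\det(e_0,\dots,e_{N-1})\doteq W$ for a monic polynomial $W$ of degree $n$.

Since $W$ kills the quotient, every element of $M$ is uniquely written as $\sum f_je_j$ with $f_j\in R[W^{-1}]\subset B((z^{-1}))$. We call the $f_j$ its \emph{coordinates}. In particular, opers have no nontrivial automorphisms. Let $H_k\subset M$ consist of the elements whose coordinates are all $O(z^{-k})$. Separating the polynomial parts of the coordinates gives
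\begin{equation}\label{eq:split}
M=H_1\oplus\cA_{<N}s .
\end{equation}
The \emph{symbol} of the oper is the unique element
\[
c=\sum_{j=0}^Nc_j(z)y^j\in\cA,\qquad c_N=1,
\]
with $cs\in H_1$. It is the polynomial part of the monic scalar operator of order $N$ that annihilates $s$.

Let $\Lambda=(\Lambda_1,\Lambda_2,\dots)$ be monic polynomials in $z$, almost all equal to $1$. The level of $\Lambda$ is $\sum_j j\deg\Lambda_j$. Put
\begin{equation}\label{eq:P}
P_j(z)=\prod_{i\ge j}\Lambda_i(\sigma^{i-j}z).
\end{equation}

\begin{Def}\label{Def:sing}
An oper has \emph{regular singularities $\Lambda$} if $\Lambda_j=1$ for $j>N$ and $M$ has a basis $\ell_1,\dots,\ell_N$ such that
\[
s=\Lambda_N\ell_1,\qquad y\ell_k\in\Lambda_{N-k}\ell_{k+1}+R\ell_1+\dots+R\ell_k\quad(1\le k<N).
\]
\end{Def}

The spans of $\ell_1,\dots,\ell_k$ form the oper flag. For $\Lambda_N=1$ this is the usual definition \cite{KSZ,KZ}, with $N=r+1$. A nontrivial $\Lambda_N$ allows $s$ to vanish. We place no condition on the roots of the $\Lambda_j$.

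\subsection{Twists}
Let $\chi=(\chi_0,\chi_1,\dots)$ be monic polynomials in $y$, almost all equal to $1$. The rank of $\chi$ is $N=\sum\deg\chi_d$ and its level is $n=\sum d\deg\chi_d$. Let $d_1\ge\dots\ge d_N$ be the list in which $d$ occurs $\deg\chi_d$ times. Put
\begin{equation}\label{eq:Q}
Q_k(y)=\prod_{d\ge k}\chi_d(\rho^{k-d}y).
\end{equation}
The leading coefficients of $P_j$ and $Q_k$ are powers of $q$.

\begin{Def}\label{Def:twist}
An oper of rank $N$ and level $n$ has \emph{twist $\chi$} if, locally on $\operatorname{Spec}B$, the module $M$ has a basis $h_1,\dots,h_N$ with the following properties:
\begin{enumerate}
\item $s=\sum s_ih_i$ with $\deg s_i\le d_i$;
\item $yh_j=\sum_i Z_{ij}(z)h_i$ with $\deg Z_{ij}\le d_i-d_j$, so that $Z$ is block triangular with constant diagonal blocks $Z_d$;
\item $\det(y-Z_d)=\chi_d(y)$ for all $d$.
\end{enumerate}
We call such a basis \emph{adapted}. We write $\Op_\chi$ for the space of isomorphism classes of opers with twist $\chi$, and $\Op_\chi^\Lambda$ for the subspace of those with regular singularities $\Lambda$.
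\end{Def}

\begin{Lem}\label{Lem:H}
For an adapted basis, the transition matrix between $(e_j)$ and $(z^{d_i}h_i)$ lies in $GL_N(B[[z^{-1}]])$, and
\begin{equation}\label{eq:H}
H_k=\Big\{\sum g_ih_i:\ \deg g_i\le d_i-k\Big\}.
\end{equation}
The operator $y$ preserves $H_k$. For $k\ge0$ its characteristic polynomial on $H_k/H_{k+1}$ is $Q_k$ up to a unit. The symbol is $c\doteq Q_0(y)$.
\end{Lem}

\begin{proof}
By (2), the right-hand side of \eqref{eq:H} is stable under $y$. For $k=0$ it contains $s$, and hence every $e_j$. So the determinant of the $e_j$ in the basis $(h_i)$ has degree at most $n$. Its degree is exactly $n$ over every residue field of $B$, so its coefficient of $z^n$ is a unit. This proves the first claim and \eqref{eq:H}.

The elements $z^{d_i-k}h_i$ with $d_i\ge k$ form a basis of $H_k/H_{k+1}$. By \eqref{eq:top}, $y$ is block triangular in this basis, with diagonal blocks $\rho^{d-k}(Z_d)$. This gives the characteristic polynomial. Finally, the Cayley-Hamilton theorem on $H_0/H_1$ gives $Q_0(y)s\in H_1$.
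\end{proof}

Away from resonances, Definition \ref{Def:twist} gives the $Z$-twisted opers of \cite{KSZ,KZ}.

\begin{Prop}\label{Prop:nonres}
Let $\chi_d=\prod_{i:\,d_i=d}(y-\xi_i)$. Assume that $\rho^l(\xi_i)-\xi_j$ is a unit whenever $i\ne j$ and $0\le l\le d_i-d_j$. Then every oper with twist $\chi$ has a unique adapted basis in which $Z=\operatorname{diag}(\xi_1,\dots,\xi_N)$ and each $s_i$ is monic of degree $d_i$. The lower coefficients of the $s_i$ identify $\Op_\chi$ with $\mathbb A^n$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:H}, the characteristic polynomial of $y$ on $H_{d_j}$ is the product of $y-\xi_j$ and a polynomial coprime to it. So the $\xi_j$-eigenspace is a direct summand of rank one. It projects isomorphically onto the $\xi_j$-eigenspace of $Z_{d_j}$. Local generators of these summands form an adapted basis with diagonal $Z$, unique up to rescaling.

In this basis the coefficient of $z^n$ in $\det(e_0,\dots,e_{N-1})$ is the product of the coefficients of $z^{d_i}$ in $s_i$, times the Vandermonde determinant of the $\rho^{d_i}(\xi_i)$. The Vandermonde determinant is a unit. Hence there is a unique rescaling that makes all $s_i$ monic, and any monic $s_i$ of degrees $d_i$ define an oper.
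\end{proof}

In this situation the minors of the Wronskian matrix solve the $QQ$-system, and its nondegenerate solutions are those of the Bethe equations \cite{KSZ,FKSZ}. If all $d_i=1$, the hypothesis says only that $Z$ is regular semisimple.

\section{The Calogero-Moser Space and the Lax Matrices of an Oper}\label{Sec:CM}

\subsection{The space and its two filtrations}
Consider a projective $B$-module $V$ of rank $n$ with $X,Y\in\End V$, $u\in V$ and $v\in V^*$, subject to
\begin{equation}\label{eq:CM}
qXY+\alpha X+\beta Y+\gamma-YX=uv .
\end{equation}
Operators act on covectors from the right. We call the quadruple \emph{stable} if the covectors $v\cdot(\text{word in }X,Y)$ span $V^*$. Isomorphism classes of stable quadruples form a scheme $\cC_n$, the quotient of the stable locus by the free action of $GL(n)$. It is covered by affine charts, on each of which $n$ chosen words give a basis of $V^*$.

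\begin{Lem}\label{Lem:smooth}
The scheme $\cC_n$ is smooth of relative dimension $2n$.
\end{Lem}

\begin{proof}
We check that the $n^2$ equations \eqref{eq:CM} have independent differentials at every stable geometric point. Suppose a matrix $C$ is orthogonal, for the trace form, to the image of the differential. Varying $X$, $Y$ and $u$ gives
\[
\rho(Y)C=CY,\qquad XC=C\sigma(X),\qquad vC=0 .
\]
So the image of $C$ is an invariant subspace of $\ker v$, and stability forces $C=0$.
\end{proof}

Let $F_j\subset V^*$ be spanned by the covectors $v\cdot(\text{word})$ with fewer than $j$ letters $Y$. Let $G_j$ be spanned by those with fewer than $j$ letters $X$. By \eqref{eq:CM}, interchanging adjacent letters $X$ and $Y$ multiplies such a covector by $q^{\pm1}$ and adds a combination of covectors obtained by deleting letters. Therefore
\begin{equation}\label{eq:FG}
F_j=\sum_{l<j}vY^lB[X],\qquad G_j=\sum_{l<j}vX^lB[Y]=\sum_{l<j}vB[Y]X^l .
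\end{equation}
In particular $F_j/F_{j-1}$ is a cyclic $B[z]$-module, with $z$ acting by $X$. Likewise $G_j/G_{j-1}$ is a cyclic $B[y]$-module.

\begin{Def}\label{Def:L}
For $\Lambda$ and $\chi$ of level $n$, define subspaces of $\cC_n$ by
\begin{align*}
\sL^\Lambda&=\{\Ann(F_j/F_{j-1})=(P_j)\ \text{ for all }j\ge1\},\\
\sL_\chi&=\{\Ann(G_j/G_{j-1})=(Q_j)\ \text{ for all }j\ge1\}.
\end{align*}
\end{Def}

These are locally closed subschemes. Indeed, $\sL^\Lambda$ lies in the chart where the covectors $vY^{j-1}X^i$, $0\le i<\deg P_j$, form a basis. In that chart it is cut out by requiring each $vY^{j-1}P_j(X)$ to lie in the span of the basis covectors with smaller $j$. The same applies to $\sL_\chi$, which does not depend on $\chi_0$. We have
\begin{equation}\label{eq:levels}
\det(z-X)\doteq\prod_{j\ge1}P_j\ \text{ on }\sL^\Lambda,\qquad
\det(y-Y)\doteq\prod_{j\ge1}Q_j\ \text{ on }\sL_\chi .
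\end{equation}
Thus a root $\xi$ of $\chi_d$ contributes the \emph{string} $\xi,\rho\xi,\dots,\rho^{d-1}\xi$ to the spectrum of $Y$.

The \emph{mirror map}
\begin{equation}\label{eq:mirror}
(X,Y,u,v)\longmapsto(Y,X,-q^{-1}u,v)
\end{equation}
is an isomorphism from $\cC_n$ to the corresponding space for the dual constants. It exchanges $F_j$ and $G_j$. By \eqref{eq:dualconst}, \eqref{eq:P} and \eqref{eq:Q}, it takes $\sL_\chi$ to $\sL^\chi$ and $\sL^\Lambda$ to $\sL_\Lambda$.

\begin{Lem}\label{Lem:strata}
Over a field, every point of $\cC_n$ lies in exactly one $\sL^\Lambda$, and in exactly one $\sL_\chi$ with $\chi_0=1$.
\end{Lem}

\begin{proof}
Let $P_j$ generate the annihilator of $F_j/F_{j-1}$. The operator $Y$ induces a surjection $F_j/F_{j-1}\to F_{j+1}/F_j$, and on these quotients \eqref{eq:CM} becomes
\begin{equation}\label{eq:gr}
\sigma(X)Y=YX .
\end{equation}
Hence $P_{j+1}(\sigma z)$ divides $P_j(z)$, and $\Lambda_j$ is the quotient, made monic. The second claim follows by the mirror map.
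\end{proof}

\subsection{From opers to Lax matrices}
Given an oper, put $V=H_1$ and $u=cs$. Using \eqref{eq:split}, define $X,Y\in\End V$ and $\sfa,\sfb\colon V\to\cA_{<N}$ by
\begin{equation}\label{eq:compress}
zw=Xw+\sfa(w)s,\qquad yw=Yw+\sfb(w)s\qquad(w\in V).
\end{equation}
The coordinates of $zw$ are $O(1)$, so $\sfa=\sum_{j<N}v_jy^j$ with $v_j\in V^*$. Put $v=v_{N-1}$. The first equation in \eqref{eq:compress} shows that the coordinates of $w$ are
\begin{equation}\label{eq:coord}
f_j(w)=v_j(z-X)^{-1}w .
\end{equation}

\begin{Thm}\label{Th:all}
This construction is a bijection, compatible with base change, between
\begin{itemize}
\item isomorphism classes of opers of rank $N$ and level $n$, and
\item pairs consisting of a point $(X,Y,u,v)$ of $\cC_n$ and an element $c\in y^N+\cA_{<N}$ such that
\begin{equation}\label{eq:curve}
\sum_{j=0}^N v\,c_j(\sigma^{-1}X)\,\rho(Y)^j=0 .
\end{equation}
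\end{itemize}
Under this bijection $c$ is the symbol and $\det(z-X)$ is the Wronskian.
\end{Thm}

\begin{proof}
Apply the two sides of \eqref{eq:A} to $w\in V$:
\begin{align*}
yzw&=(YX+uv)w+\big[\sfb(Xw)+y\sfa(w)-v(w)c\big]s,\\
(\sigma(z)y+\alpha z+\gamma)w&=(qXY+\alpha X+\beta Y+\gamma)w+\big[\sfa(\rho(Y)w)+\sigma(z)\sfb(w)\big]s .
\end{align*}
Both brackets lie in $\cA_{<N}$ and are written in the basis $z^iy^j$. So \eqref{eq:A} holds on $V$ if and only if we have \eqref{eq:CM} and the identity
\begin{equation}\label{eq:cocycle}
c\,v=\sfa\,(y-\rho(Y))-\sfb\,(\sigma(z)-X)
\end{equation}
of $V^*$-valued polynomials in commuting variables $z,y$.

Divide $cv$ on the right by $\sigma(z)-X$, with remainder. Then \eqref{eq:cocycle} says that $-\sfb$ is the quotient and that
\begin{equation}\label{eq:rec}
v_{j-1}=v_j\,\rho(Y)+v\,c_j(\sigma^{-1}X),\qquad 0\le j\le N,\qquad v_N=v_{-1}=0 .
\end{equation}
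The equations with $j\ge1$ determine $\sfa$, and the one with $j=0$ is then \eqref{eq:curve}. The quotient has degree less than $N$ in $y$ because $c_N=1$. Thus $\sfa$ and $\sfb$ exist exactly when \eqref{eq:curve} holds, and they are unique.

By induction, \eqref{eq:rec} gives $v_{N-j}\equiv q^{j-1}vY^{j-1}$ modulo $F_{j-1}$ for $1\le j\le N+1$. Hence
\begin{equation}\label{eq:Fv}
F_j=\sum_{i\ge N-j}v_iB[X]\quad(j\le N),\qquad F_{N+1}=F_N .
\end{equation}
So $F_N$ is invariant under $X$ and $Y$, and stability is equivalent to $F_N=V^*$. For an oper, \eqref{eq:coord} shows that the covectors $v_jX^l$ have no common kernel. This remains true over every residue field of $B$, so they span $V^*$. We have obtained a pair as in the statement. It determines the oper by \eqref{eq:compress} and $cs=u$.

Conversely, take such a pair and define $\sfa,\sfb$ by \eqref{eq:cocycle}. Put $M=V\oplus\bigoplus_{j<N}Re_j$, and write $z^iy^js$ for $z^ie_j$ when $j<N$. Let $z$ and $y$ act on $V$ by \eqref{eq:compress}. On $Re_j$ let $z$ act by multiplication, and put
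\[
y(fe_j)=\sigma(f)e_{j+1}+\delta(f)e_j,\qquad e_N=u-\sum_{j<N}c_je_j .
\]
The relation \eqref{eq:A} holds on $Re_j$ by construction, and on $V$ by the first paragraph.

As an $R$-module, $M$ is the cokernel of
\[
V[z]\longrightarrow V[z]\oplus R^N,\qquad w\longmapsto\Big((z-X)w,\,-\sum v_j(w)e_j\Big).
\]
The transposed map has cokernel $V^*/F_N=0$. So this map is split injective, and $M$ is projective of rank $N$. Thus $(M,s)$ is an oper of level $n$. Formula \eqref{eq:coord} holds for it, so $V=H_1$, and the construction returns the pair we started from.
\end{proof}

\subsection{Singularities and twists in terms of Lax matrices}

\begin{Prop}\label{Prop:sing}
An oper has regular singularities $\Lambda$ if and only if its quadruple lies in $\sL^\Lambda$.
\end{Prop}

\begin{proof}
Since $F_N=V^*$, both conditions require $\Lambda_j=1$ for $j>N$, and we assume this.

A functional $\varphi\in\Hom_R(M,R)$ is determined by the polynomials $g_i=\varphi(e_i)$. A tuple $(g_i)$ occurs exactly when $\sum g_if_i(w)\in R$ for all $w\in V$. By \eqref{eq:coord}, the part of this sum with negative powers of $z$ is $\sum v_ig_i(X)(z-X)^{-1}w$. So the condition is $\sum v_ig_i(X)=0$. Together with \eqref{eq:Fv}, this gives for $0\le k<N$
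\begin{equation}\label{eq:ann}
\Ann(F_{N-k}/F_{N-k-1})=\{\varphi(e_k):\ \varphi(e_0)=\dots=\varphi(e_{k-1})=0\}.
\end{equation}

These ideals equal $(P_{N-k})$ for all $k$ if and only if $M$ has a basis with
\begin{equation}\label{eq:triang}
e_k\in P_{N-k}\ell_{k+1}+R\ell_1+\dots+R\ell_k,\qquad 0\le k<N .
\end{equation}
Indeed, given such a basis, the functionals in \eqref{eq:ann} are those that kill $\ell_1,\dots,\ell_k$, since the $P_j$ are not zero divisors. Conversely, choose $\varphi_{k+1}$ as in \eqref{eq:ann} with $\varphi_{k+1}(e_k)=P_{N-k}$. Successive subtraction shows that these form a basis of $\Hom_R(M,R)$. The dual basis satisfies \eqref{eq:triang}.

Finally, $e_k=ye_{k-1}$ and $P_{N-k}=\Lambda_{N-k}\,\sigma(P_{N-k+1})$. By induction on $k$, cancelling the factor $\sigma(P_{N-k+1})$, a basis satisfies \eqref{eq:triang} if and only if it satisfies Definition \ref{Def:sing}.
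\end{proof}

\begin{Prop}\label{Prop:twist}
The map $(M,s)\mapsto(X,Y,u,v)$ is an isomorphism $\Op_\chi\cong\sL_\chi$.
\end{Prop}

\begin{proof}
Consider first any oper whose symbol lies in $B[y]$. Then $\sfb=0$, so $Y$ is the restriction of $y$ to $V$. By \eqref{eq:rec}, the $v_j$ span $G_1=vB[Y]$. By \eqref{eq:FG} and \eqref{eq:coord},
\begin{equation}\label{eq:Gk}
G_k\text{ is spanned by the coefficients of }z^{-1},\dots,z^{-k}\text{ in }f_0,\dots,f_{N-1}.
\end{equation}

Let the oper have twist $\chi$. By Lemma \ref{Lem:H} its symbol is $c\doteq Q_0$, and in \eqref{eq:Gk} we may use the coordinates in the frame $(z^{d_i}h_i)$ instead. So $G_k$ is the annihilator of the direct summand $H_{k+1}\subset V$, and $G_k/G_{k-1}=(H_k/H_{k+1})^*$. This cyclic $B[y]$-module is projective over $B$ with characteristic polynomial $Q_k$ up to a unit, so its annihilator is $(Q_k)$. Thus the quadruple lies in $\sL_\chi$. Since the symbol is fixed, the map is injective by Theorem \ref{Th:all}.

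Conversely, take a point of $\sL_\chi$ and let $c\doteq Q_0$ be monic. Then $c(\rho y)\doteq\chi_0(\rho y)Q_1(y)$ and $vQ_1(Y)=0$. So \eqref{eq:curve} holds, and we get an oper with symbol $c$. By \eqref{eq:Gk}, $H_{k+1}$ is the common kernel of $G_k$, so it is stable under $y$. The same is true of $H_0=V\oplus\bigoplus Be_j$.

Taking the coefficients of $z^{-k}$ in the coordinates gives a map $H_k/H_{k+1}\to B^N$. For $k=0$ it is an isomorphism. For $k\ge1$ it is dual to a surjection from $B^N$ onto the free module $G_k/G_{k-1}$. So its image $U_k$ is a direct summand of rank $\deg Q_k$. Since $zH_{k+1}\subset H_k$, we have $U_{k+1}\subset U_k$.

Locally on $\operatorname{Spec}B$, choose a basis of $B^N$ compatible with this flag and lift it to elements $h_i\in H_{d_i}$. The coordinates of the $z^{d_i}h_i$ form a matrix in $GL_N(B[[z^{-1}]])$. Over each residue field, the determinant of the $h_i$ in a basis of $M$ is therefore a nonzero polynomial of degree $n-\sum d_i=0$. Hence $(h_i)$ is a basis of $M$, and \eqref{eq:H} holds.

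The inclusions $s\in H_0$ and $yh_j\in H_{d_j}$ are conditions (1) and (2) of Definition \ref{Def:twist}. So the oper has some twist $\chi'$. By the first part of the proof, $\chi'$ and $\chi$ have the same polynomials $Q_k$ for all $k\ge0$. Therefore $\chi'=\chi$.
\end{proof}

\begin{Rem}\label{Rem:const}
Over a field, every oper with $y=Z\sigma+\delta$ for a constant matrix $Z$ has some twist $\chi$. To see this, let $L$ be the $B[[z^{-1}]]$-span of all $y^js$, $j\geq0$. These sections have bounded degree, so $L$ is a $y$-stable lattice. The class of $s$ is a cyclic vector for $y$ on the $N$-dimensional space $L/z^{-1}L$. So $e_0,\dots,e_{N-1}$ is a basis of $L$, and $c\in B[y]$. By Lemma \ref{Lem:strata} the quadruple lies in some $\sL_\chi$. By \eqref{eq:curve}, $Q_1(y)$ divides $c(\rho y)$, and the quotient defines $\chi_0$. Now Proposition \ref{Prop:twist} and Theorem \ref{Th:all} apply.
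\end{Rem}

\section{Quantum/Classical and Bispectral Dualities}\label{Sec:Dual}

\subsection{The phase spaces}
In each of the four corners over $\C$, let $\cM_n\subset\cC_n$ be the open subset on which the matrices of the multiplicative variables are invertible. We call $\Lambda$ \emph{admissible} if either $z$ is not multiplicative or all $\Lambda_j(0)\neq0$. Admissibility of $\chi$ is defined in the same way with $y$. This only says that the singular points and the twist eigenvalues lie in the appropriate group, $\C$ or $\C^\times$.

We use the following standard facts.

\begin{Prop}[\cite{W,O,AMM,Y,CF}]\label{Prop:known}
The space $\cM_n$ is symplectic. The coefficients of $\det(z-X)$ Poisson commute, and so do those of $\det(y-Y)$. In the first corner the same holds for the characteristic polynomial of any word in $X,Y$ that belongs to a basis of the free group.
\end{Prop}

In the rational corner, $\cM_n$ is a Hamiltonian reduction of $T^*(\End V\oplus V)$. The trigonometric corner is an open subset of it, via $(X,X^{-1}Y,X^{-1}u,v)$, and the $\epsilon$-corner is the mirror image of the trigonometric one. In the first corner \eqref{eq:CM} reads
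\[
qXYX^{-1}Y^{-1}=1+u\,(vX^{-1}Y^{-1}).
\]
So for every $q$ the space $\cM_n$ is a quasi-Hamiltonian reduction by a free action. The last claim of the proposition follows from the invariance of the form under the mapping class group of the punctured torus.

\begin{Lem}\label{Lem:lagr}
Let $\pi\colon\cM_n\to\C^n$ be a morphism with Poisson commuting components, all of whose fibers have dimension at most $n$. Then every smooth $n$-dimensional subvariety $L$ of a fiber is Lagrangian.
\end{Lem}

\begin{proof}
We may assume that $L$ is irreducible. Choose a line through $\pi(L)$ whose general point is a regular value, with a coordinate $\lambda$ vanishing at $\pi(L)$. Every component of the preimage of the line has dimension $n+1$ and dominates the line. Normalize a component containing $L$. Near a general point of a divisor lying over $L$, the normalization is smooth and $\lambda=\tau^e$, where $\tau$ is a local equation of the divisor.

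The symplectic form $\Omega$ vanishes on regular fibers. So $\Omega\wedge d\lambda=0$ on the normalization, and hence $\Omega\wedge d\tau=0$. Thus $\Omega$ vanishes on the divisor, and therefore on $L$.
\end{proof}

\subsection{Quantum/Classical Duality}

\begin{Thm}[Quantum/classical duality]\label{Th:QC}
Let $\chi$ and $\Lambda$ be arbitrary data of the same level $n$.
\begin{enumerate}
\item Over any commutative ring there is an isomorphism of schemes
\[
\Op_\chi^\Lambda\cong\sL_\chi\cap\sL^\Lambda .
\]
Likewise, the opers with twist $\chi$ and a given Wronskian $W$ form the scheme $\sL_\chi\cap\{\det(z-X)=W\}$.
\item The schemes $\sL_\chi$ and $\sL^\Lambda$ are smooth of relative dimension $n$.
\item In each of the four corners, for admissible $\chi$ and $\Lambda$, the intersection lies in $\cM_n$. Moreover, $\sL_\chi\cap\cM_n$ and $\sL^\Lambda\cap\cM_n$ are nonempty irreducible Lagrangian subvarieties.
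\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) follows from Theorem \ref{Th:all} and Propositions \ref{Prop:sing} and \ref{Prop:twist}.

(2) By the mirror map it suffices to treat $\sL_\chi\cong\Op_\chi$. Let $\mathcal G$ be the smooth group of invertible matrices $g(z)$ with $\deg g_{ij}\le d_i-d_j$. Let $T$ be the scheme of pairs $(Z,s)$ satisfying conditions (1)--(3) of Definition \ref{Def:twist}. Let $T^\circ\subset T$ be the open subset where the coefficient of $z^n$ in $\det(e_0,\dots,e_{N-1})$ is invertible. By \eqref{eq:H}, the adapted bases of an oper form a $\mathcal G$-torsor. Since opers have no automorphisms, $T^\circ\to\Op_\chi$ is a $\mathcal G$-torsor.

For a point of $T$, define $H_k$ by \eqref{eq:H}. A geometric point lies in $T^\circ$ exactly when $s$ is cyclic for $y$ on $H_0/H_1$. In that case every subquotient of $H_0/H_1$ is cyclic, so every $Z_d$ is a regular matrix. The characteristic polynomial is a smooth map at regular matrices. Hence $T^\circ$ is smooth of relative dimension $(\dim\mathcal G-N)+(n+N)$, which proves (2).

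(3) The first claim follows from \eqref{eq:levels}. The complex matrices with a given characteristic polynomial form an irreducible variety, so $T$ is irreducible.

On $H_0/H_1$, the pair $(y,s)$ can be any block triangular matrix whose diagonal blocks have the prescribed characteristic polynomials, together with any vector. The module $\C[y]/(Q_0)$ provides such a pair which is cyclic. So $T^\circ$ is nonempty. If $z$ is multiplicative, then $X$ is invertible exactly when $W(0)\neq0$, that is, when $s(0)$ is cyclic for $Z(0)$. By the same argument this is a nonempty open condition on $T$. If $y$ is multiplicative, then $Y$ is invertible by \eqref{eq:levels}. Thus $\sL_\chi\cap\cM_n$ is nonempty and irreducible. The mirror map gives the same for $\sL^\Lambda$.

By Lemma \ref{Lem:strata} and \eqref{eq:levels}, each level set of $\det(y-Y)$ is a finite union of varieties $\sL_\chi$. So it has dimension at most $n$, and the same holds for $\det(z-X)$. Proposition \ref{Prop:known} and Lemma \ref{Lem:lagr} finish the proof.
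\end{proof}

The proof also describes all singular level sets of the four systems. For the rCM system this is Wilson's decomposition \cite{W}.

\begin{Cor}
Each level set of $\det(y-Y)$ in $\cM_n$ is a disjoint union of smooth Lagrangians $\sL_\chi\cap\cM_n$. Its irreducible components correspond bijectively to the decompositions of the spectrum of $Y$ into strings, where a string is specified by its first element and its length.
\end{Cor}

\begin{Rem}
The canonical opers of \cite{KZ} are the case in which only $\chi_1$ and $\Lambda_1$ differ from $1$, and both have distinct roots. Then $V$ consists of the constant vectors and $Y=\operatorname{diag}(\xi_i)$. The Wronskian matrix has the form $zA_1+A_0$, and $X=-A_0A_1^{-1}$. This is the expression from which \cite{KZ} computes the Lax matrix in each corner. The eigenvalues of $Y$ are the positions of the particles, and the roots $p_i$ of the $s_i$ are the momenta.
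\end{Rem}

\subsection{Bispectral Duality}
Write ${}^!\Op$ for the opers defined with the dual constants \eqref{eq:dualconst}. By Theorem \ref{Th:QC}, the scheme $\Op_\chi^\Lambda$ does not depend on $\chi_0$. From now on we take $\chi_0=1$, so that $\chi$ and $\Lambda$ are data of the same kind.

\begin{Thm}[Bispectral duality]\label{Th:bisp}
For all $\chi$ and $\Lambda$ of the same level, over any commutative ring, there is an isomorphism of schemes
\[
\Op_\chi^\Lambda\cong{}^!\Op_\Lambda^\chi .
\]
\end{Thm}

\begin{proof}
The mirror map \eqref{eq:mirror} takes $\sL_\chi\cap\sL^\Lambda$ to $\sL^\chi\cap\sL_\Lambda$. Apply Theorem \ref{Th:QC}(1) on both sides.
\end{proof}

For example, the homogeneous XXZ chain has $\Lambda_1=(z-a)^n$. Its dual is a $q^{-1}$-oper of rank $n$ whose twist is a single Jordan block.

\begin{Rem}\label{Rem:res}
In Theorem \ref{Th:bisp} one cannot prescribe only the Wronskian, even when the twists are regular semisimple and the roots are distinct. For $q$-opers with $N=2$ and $s_i=z-p_i$,
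\[
W\doteq q(\xi_2-\xi_1)z^2-\big[(q\xi_2-\xi_1)p_1+(\xi_2-q\xi_1)p_2\big]z+(\xi_2-\xi_1)p_1p_2 .
\]
Let $\xi_2=q\xi_1$, with the other parameters generic. The equation $W=(z-a_1)(z-a_2)$ has one solution. The dual equation, with $q$ inverted and $\xi_i$ exchanged with $a_i$, has two. One of them is $p_1=p_2=\xi_1$. It has $\Lambda_2=z-\xi_1$, and is dual to an oper of rank one.
\end{Rem}

\subsection{The number of solutions}
We now work over $\C$. Let $\xi_i$ be the roots of $\prod\chi_d$ and $a_i$ the roots of $\prod\Lambda_j$, listed with multiplicity. Let $\kappa$ be the dimension of the subspace of weight $(d_1,\dots,d_N)$ in the space of states of the spin chain,
\[
\bigotimes_j\Big(\textstyle\bigwedge^j\C^N\Big)^{\otimes\deg\Lambda_j}.
\]
It is the number of $0$--$1$ matrices with row sums $d_i$ and with one column of sum $j$ for each root of $\Lambda_j$.

\begin{Lem}\label{Lem:proper}
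Let $q,\alpha,\beta,\gamma$ vary. The ring of $GL(n)$-invariant functions on the scheme of all solutions of \eqref{eq:CM} is finite over the subring generated by $q^{\pm1},\alpha,\beta,\gamma$ and the coefficients of the characteristic polynomials of $X$ and $Y$. The map from $\cC_n$ given by these parameters and coefficients is proper.
\end{Lem}

\begin{proof}
Give $q$ degree $0$, $\gamma$ degree $2$, and $X,Y,u,v,\alpha,\beta$ degree $1$. By \eqref{eq:CM}, the invariants are generated by the parameters and the traces of words in $X,Y$. By the Nullstellensatz and the graded Nakayama lemma, it suffices to prove the following: if $X,Y$ are nilpotent and $qXY-YX=uv$, then all nonempty words have trace zero.

We use the standard argument for commutators of rank one, cf.\ \cite{EG}. The case $X=0$ is clear, so let $X\neq0$. If $v$ vanishes on $\ker X$, then $Y$ preserves $\ker X$. Otherwise $u\in\operatorname{im}X$, and then $Y$ preserves $\operatorname{im}X$. In both cases there is a proper nonzero invariant subspace, and we conclude by induction on $n$.

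The space $\cC_n$ is a GIT quotient, projective over the spectrum of the invariants \cite{Ki}. This gives the last claim.
\end{proof}

\begin{Thm}\label{Th:count}
\begin{enumerate}
\item Suppose $\rho^l(\xi_i)\ne\xi_j$ and $\sigma^l(a_i)\ne a_j$ for $i\ne j$ and $|l|\le2n$. Then $\Op_\chi^\Lambda$ is finite of length $\kappa$. Here $q$ may be a root of unity.
\item For all values of the parameters, the isolated points of $\Op_\chi^\Lambda$ have total length at most $\kappa$.
\item For admissible data, $\Op_\chi^\Lambda$ is finite in the last three corners. It is finite in the first corner if $q^l\ne1$ for $1\le l\le n$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix the degrees of all $\chi_d$ and $\Lambda_j$. Let $S$ be the smooth irreducible variety of parameters $(q,\alpha,\beta,\gamma,\xi_i,a_i)$, and let $J=\sL_\chi\cap\sL^\Lambda$ be the family over $S$. By Lemma \ref{Lem:smooth} and Theorem \ref{Th:QC}(2), $J$ is locally cut out by $n$ equations in a smooth $S$-scheme of relative dimension $n$. At a point isolated in its fiber, these equations form a regular sequence in the fiber. So $J\to S$ is flat at such a point.

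(1) The hypotheses define an open subset $S'\subset S$. We claim that over $S'$ the set $\sL_\chi$ is given by the closed conditions
\[
vQ_1(Y)=0,\qquad \det(y-Y)\doteq\prod_{j\ge1}Q_j .
\]
A point satisfying them lies in some $\sL_{\chi'}$, whose polynomial $Q_1'$ divides $Q_1$. The roots of $Q_1'$ are the last elements of the strings of $\chi'$. So these strings end at the distinct points $\rho^{d_i-1}(\xi_i)$, and have some lengths $0\le d_i'\le n$. By the hypothesis, strings of length at most $n$ that end at different points of this list are disjoint. Counting eigenvalues of $Y$ gives $d_i'=d_i$, which proves the claim.

By the mirror map, $\sL^\Lambda$ is also closed over $S'$. So $J$ is proper over $S'$ by Lemma \ref{Lem:proper}. It is also closed in $\sL_\chi\cong\mathbb A^n\times S'$, by Proposition \ref{Prop:nonres}. Hence it is finite and flat, and its fibers have constant length.

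We compute this length at $(q,\alpha,\beta,\gamma)=(1,0,0,0)$. There stability forces $u=0$ at every point \cite[Chapter 2]{Na}, and hence on the smooth scheme $\cC_n$. So $\cC_n$ is the Hilbert scheme of $n$ points in the plane. On $J$ the module $V^*$ is a quotient of the algebra of functions on the reduced grid $\{(a_j,\xi_i)\}$. Thus the fiber is reduced. Its points are the subsets of the grid with $d_i$ elements on the line $y=\xi_i$ and $j$ elements over each root of $\Lambda_j$. There are $\kappa$ of them.

(2) The points isolated in their fibers form an open subset of $J$, which is flat, separated and quasi-finite over $S$. The length of any of its fibers is at most that of the generic fiber, which is $\kappa$ by (1).

(3) Take a point of $\cM_n$, and let $V'$ be the quotient of $V$ by the invariant subspace generated by $u$. On $V'$ the matrices satisfy \eqref{eq:A}. In the first corner, taking determinants gives $q^{\dim V'}=1$. In the other corners, multiplying by the inverse of the multiplicative variable, if there is one, and taking traces gives $\dim V'=0$. So $V'=0$ under our assumptions.

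A stable quadruple generated by $u$ is determined up to isomorphism by the numbers $v\cdot(\text{word})\cdot u$. So $\cM_n$ injects into the spectrum of the invariants, and the claim follows from Lemma \ref{Lem:proper} and \eqref{eq:levels}.
\end{proof}

\begin{Rem}\label{Rem:root}
Let $q$ be a primitive $n$-th root of unity. Take $u=0$, let $X,Y$ be the clock and shift matrices, and let $v$ be generic. This gives a family of dimension $n-1$ in $\Op_\chi^\Lambda$ for $\chi_1=y^n-1$ and $\Lambda_1=z^n-1$. So even a space of canonical opers need not be finite. Theorems \ref{Th:QC} and \ref{Th:bisp} still apply to it.
\end{Rem}

\section{$q$-Opers with Fractional Slopes and their Dualities}\label{Sec:Slope}

\subsection{Opers of slope $k/m$}
In the tRS phase space, $X$ and $Y$ are the holonomies along two curves on a punctured torus that meet once. We now give an oper interpretation for two simple closed curves that meet $m$ times.

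We work over $\C$. Fix coprime integers $k$ and $m\ge1$, a number $p\in\C^\times$, and a primitive $m$-th root of unity $\omega$. Put $q=p^m$, and let $\chi,\Lambda$ be admissible of level $n$. Consider $p$-opers on a line with coordinate $t$, so that $yt=pty$, with twist $(\chi_d(y^m))_d$ and singularities $(\Lambda_j(t^m))_j$. They have level $mn$. The group $\mu_m$ acts on their space by $(t,y)\mapsto(\omega t,\omega^ky)$.

\begin{Def}
The space $\Op_\chi^\Lambda(p;k/m)$ of \emph{$q$-opers of slope $k/m$} is the fixed subscheme of this action.
\end{Def}

Since opers have no automorphisms, a fixed point is an oper with a $\Z/m$-grading in which $s$, $t$ and $y$ have degrees $0$, $1$ and $k$. The degree zero part of $M[t^{-1}]$ is a bundle on the punctured line with coordinate $z=t^m$. It carries the section $s$ and the $q$-connection $t^{-k}y$. So we obtain a $q$-oper whose twist behaves like $z^{-k/m}$ at $0$ and $\infty$.

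For example, suppose that the roots of the $\chi_d$ are $\xi_i=\eta_i^m$, with $\xi_i/\xi_j\notin q^\Z$ for $i\ne j$. By Proposition \ref{Prop:nonres}, a graded oper with this twist is a collection of monic polynomials $s_i(t)$ of degrees $d_i$. Its Wronskian is
\[
W\doteq\det\Big[(\omega^{-ka}\eta_i)^j\,s_i(\omega^ap^jt)\Big],
\]
with rows indexed by $1\le i\le N$ and $a\in\Z/m$, and columns by $0\le j<mN$. For $m=2$ and $N=1$ this is $s(t)s(-pt)+s(-t)s(pt)$, the form of the quantum Wronskian of the antiperiodic XXZ chain \cite{NT}.

\subsection{The tRS phase space as a fixed locus}
Write $\cM_n(q)$ for the phase space in the first corner. Rescaling $t$ and $y$ does not change the decomposition \eqref{eq:split}. So Theorem \ref{Th:all} turns the action of $\mu_m$ into the action
\[
(X,Y,u,v)\longmapsto(\omega X,\omega^kY,\omega^{k+1}u,v)
\]
on $\cM_{mn}(p)$. Define the word
\[
\Gamma_{k/m}(X,Y)=X^{\nu_{m-1}}Y\cdots X^{\nu_1}Y\,X^{\nu_0}Y,\qquad
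\nu_i=\Big\lfloor\frac{(i+1)k}{m}\Big\rfloor-\Big\lfloor\frac{ik}{m}\Big\rfloor .
\]
It belongs to a basis of the free group \cite{OZ} and represents the simple closed curve of class $(k,m)$.

\begin{Lem}\label{Lem:descent}
There is an isomorphism
\[
\cM_{mn}(p)^{\mu_m}\cong\cM_n(q),\qquad (X,Y,u,v)\longmapsto(\bar X,\bar Y,\bar u,\bar v).
\]
It takes the fixed part of $\sL^{\Lambda(t^m)}$ to $\sL^\Lambda$, and
\begin{equation}\label{eq:word}
\det(y-Y)=\det\big(y^m-p^{m(m-1)/2}\,\Gamma_{k/m}(\bar X,\bar Y)\big).
\end{equation}
\end{Lem}

\begin{proof}
Stable quadruples have no automorphisms. So a fixed point is a quadruple with a $\Z/m$-grading of $V$ such that $X$ and $Y$ have degrees $1$ and $k$, the covector $v$ vanishes on $V_i$ for $i\neq0$, and $u\in V_{k+1}$. Put $\bar V=V_1$, so that $V=\bigoplus_{i=0}^{m-1}X^i\bar V$. On $\bar V$ define
\[
\bar X=X^m,\qquad \bar Y=X^{-k}Y,\qquad \bar u=X^{-k}u,\qquad \bar v=vX^{m-1}.
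\]
On the summands $X^i\bar V$ with $i<m-1$, the relation $pXY-YX=uv$ is equivalent to
\begin{equation}\label{eq:Yi}
YX^iw=p^iX^{i+k}\,\bar Yw,\qquad w\in\bar V,\quad 0\le i<m .
\end{equation}
Given \eqref{eq:Yi}, the relation on the last summand is $q\bar X\bar Y-\bar Y\bar X=\bar u\bar v$. Conversely, these formulas rebuild the graded quadruple from the barred one.

We compare the filtrations. Extending covectors on $\bar V$ by zero, we have $V^*=\bar V^*\otimes_{B[z]}B[t]$, where $t$ acts by $X$. The submodules $F_j$ are invariant under $X^{-1}$, by the Cayley-Hamilton theorem. By \eqref{eq:gr},
\[
\bar v\bar Y^l=vX^{m-1}(X^{-k}Y)^l\doteq vY^lX^{m-1-kl}\pmod{F_l},
\]
so this covector generates $F_{l+1}/F_l$. Hence $F_j=\bar F_j\otimes_{B[z]}B[t]$. Since $B[t]$ is free over $B[z]$, stability and the annihilators in Definition \ref{Def:L} correspond to each other.

Finally, apply \eqref{eq:Yi} $m$ times. The residues of $ik$ modulo $m$ run through $0,\dots,m-1$, so $Y^m$ acts on $\bar V$ as $p^{m(m-1)/2}\,\Gamma_{k/m}(\bar X,\bar Y)$. Since $Y$ permutes the $V_i$ cyclically, this gives \eqref{eq:word}.
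\end{proof}

\subsection{The dualities}

\begin{Thm}\label{Th:slope}
Let $p\in\C^\times$ be arbitrary, $q=p^m$, and let $\chi,\Lambda$ be admissible of level $n$.
\begin{enumerate}
\item There is a smooth irreducible Lagrangian subvariety $\sL_\chi(k/m)\subset\cM_n(q)$, independent of $\Lambda$, such that
\[
\Op_\chi^\Lambda(p;k/m)\cong\sL_\chi(k/m)\cap\sL^\Lambda
\]
as schemes. It lies in the level set
\[
\det\big(y-p^{m(m-1)/2}\,\Gamma_{k/m}\big)\doteq\prod_{d\ge1}\prod_{l=0}^{d-1}\chi_d(q^{-l}y).
\]
\item If $kk'\equiv1\pmod m$, then
\[
\Op_\chi^\Lambda(p;k/m)\cong\Op_\Lambda^\chi(p^{-1};k'/m).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Put $\omega'=\omega^k$. The action of $\mu_m$ scales $(Y,X)$ by $(\omega',\omega'^{\,k'})$. So the mirror map identifies the fixed loci for $(p,k)$ and for $(p^{-1},k')$. Taking fixed points in Theorem \ref{Th:bisp} gives (2).

For (1), let $\sL_\chi(k/m)$ be the image, under Lemma \ref{Lem:descent}, of the fixed part of $\sL_{\chi(y^m)}\cap\cM_{mn}(p)$. Taking fixed points in Theorem \ref{Th:QC}(1) gives the isomorphism. The equation of the level set follows from \eqref{eq:levels} and \eqref{eq:word}.

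Now compose the inverse of the isomorphism of Lemma \ref{Lem:descent} for $(p,k)$, the mirror map, and the isomorphism of Lemma \ref{Lem:descent} for $(p^{-1},k')$. We get an isomorphism $\cM_n(q)\cong\cM_n(q^{-1})$. It takes $\sL_\chi(k/m)$ to $\sL^\chi\cap\cM_n(q^{-1})$, and the level sets of the spectrum of $\Gamma_{k/m}$ to those of the spectrum of $X$. So $\sL_\chi(k/m)$ is smooth and irreducible of dimension $n$, and all these level sets have dimension at most $n$. By Proposition \ref{Prop:known} and Lemma \ref{Lem:lagr}, it is Lagrangian.
\end{proof}

\begin{Rem}\label{Rem:mixed}
The restriction to a single slope cannot simply be dropped. Consider the $q$-connection on $\C^\times$ with $Z=\operatorname{diag}(z,1)$. Let $s_1,s_2$ be Laurent polynomials with $d_1$ and $d_2$ roots in $\C^\times$. The Wronskian
\[
s_1(z)s_2(qz)-z\,s_1(qz)s_2(z)
\]
has $n=d_1+d_2+1$ roots in $\C^\times$. Up to constant diagonal gauge transformations, such sections form families of dimension $n-1$. They cannot fill a Lagrangian subvariety of $\cM_n(q)$.
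\end{Rem}

\begin{thebibliography}{MTV3}

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, \textit{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998).

\bibitem[Be]{Be} G. Bellamy, \textit{Rational Cherednik algebras and Schubert cells}, Algebr. Represent. Theory \textbf{22} (2019).

\bibitem[BLZZ]{BLZZ} M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov, \textit{Trigonometric version of quantum-classical duality in integrable systems}, Nuclear Phys. B \textbf{903} (2016).

\bibitem[BN]{BN} D. Ben-Zvi and T. Nevins, \textit{Perverse bundles and Calogero-Moser spaces}, Compos. Math. \textbf{144} (2008).

\bibitem[BRT]{BRT} Yu. Berest, A. Ramadoss and X. Tang, \textit{The Picard group of a noncommutative algebraic torus}, J. Noncommut. Geom. \textbf{7} (2013).

\bibitem[BW]{BW} Yu. Berest and G. Wilson, \textit{Automorphisms and ideals of the Weyl algebra}, Math. Ann. \textbf{318} (2000).

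\bibitem[CF]{CF} O. Chalykh and M. Fairon, \textit{Multiplicative quiver varieties and generalised Ruijsenaars-Schneider models}, J. Geom. Phys. \textbf{121} (2017).

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \textit{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002).

\bibitem[FKSZ]{FKSZ} E. Frenkel, P. Koroteev, D. Sage and A. Zeitlin, \textit{$q$-opers, $QQ$-systems, and Bethe Ansatz}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[FRU]{FRU} B. Feigin, L. Rybnikov and F. Uvarov, \textit{$(\mathfrak{gl}_n,\mathfrak{gl}_m)$-duality and Olshanski homomorphism}, arXiv:2602.18275.

\bibitem[GK]{GK} D. Gaiotto and P. Koroteev, \textit{On three dimensional quiver gauge theories and integrability}, arXiv:1304.0779.

\bibitem[GZZ]{GZZ} A. Gorsky, A. Zabrodin and A. Zotov, \textit{Spectrum of quantum transfer matrices via classical many-body systems}, JHEP \textbf{01} (2014), 070.

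\bibitem[K]{K} P. Koroteev, \textit{The diamond of integrability}, arXiv:2612.14966.

\bibitem[Ki]{Ki} A. King, \textit{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[KPSZ]{KPSZ} P. Koroteev, P. Pushkar, A. Smirnov and A. Zeitlin, \textit{Quantum K-theory of quiver varieties and many-body systems}, arXiv:1705.10419.

\bibitem[KSS]{KSS} P. Koroteev, M. Shim and R. Singh, \textit{$q$-Opers and quantum/classical duality beyond type A}, arXiv:2609.04739.

\bibitem[KSZ]{KSZ} P. Koroteev, D. Sage and A. Zeitlin, \textit{$(SL(N),q)$-opers, the $q$-Langlands correspondence, and quantum/classical duality}, Comm. Math. Phys. \textbf{381} (2021).

\bibitem[KZ1]{KZ} P. Koroteev and A. Zeitlin, \textit{The zoo of opers and dualities}, arXiv:2208.08031.

\bibitem[KZ2]{KZ2} P. Koroteev and A. Zeitlin, \textit{3d mirror symmetry for instanton moduli spaces}, arXiv:2105.00588.

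\bibitem[MTV1]{MTV1} E. Mukhin, V. Tarasov and A. Varchenko, \textit{Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities}, arXiv:math/0510364.

\bibitem[MTV2]{MTV2} E. Mukhin, V. Tarasov and A. Varchenko, \textit{Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, discrete versus differential}, arXiv:math/0605172.

\bibitem[MTV3]{MTV3} E. Mukhin, V. Tarasov and A. Varchenko, \textit{Bethe algebra of Gaudin model, Calogero-Moser space and Cherednik algebra}, arXiv:0906.5185.

\bibitem[Na]{Na} H. Nakajima, \textit{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series \textbf{18}, Amer. Math. Soc., 1999.

\bibitem[NT]{NT} G. Niccoli and V. Terras, \textit{Antiperiodic XXZ chains with arbitrary spins: complete eigenstate construction by functional equations in separation of variables}, Lett. Math. Phys. \textbf{105} (2015).

\bibitem[O]{O} A. Oblomkov, \textit{Double affine Hecke algebras and Calogero-Moser spaces}, Represent. Theory \textbf{8} (2004).

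\bibitem[OZ]{OZ} R. Osborne and H. Zieschang, \textit{Primitives in the free group on two generators}, Invent. Math. \textbf{63} (1981).

\bibitem[PT]{PT} R. Pandharipande and R. Thomas, \textit{Stable pairs and BPS invariants}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[TU]{TU} V. Tarasov and F. Uvarov, \textit{Duality for Bethe algebras acting on polynomials in anticommuting variables}, Lett. Math. Phys. \textbf{110} (2020).

\bibitem[W]{W} G. Wilson, \textit{Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998).

\bibitem[Y]{Y} D. Yamakawa, \textit{Geometry of multiplicative preprojective algebra}, Int. Math. Res. Pap. (2008).

\end{thebibliography}
\end{document}
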